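\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\e}{{\mathbb E}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\bbox}{\hfill $\Box$}
\newcommand{\proof}{\noindent {\it Proof:} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{The optimal rate in the finite de Finetti theorem for Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the first $k$ transitions of a stationary Markov exchangeable sequence with $n$ transitions and $c$ states are within total variation distance $148\,ck/n$ of a mixture of Markov chains. A lower bound shows that the worst case distance is of exact order $\min(1,ck/n)$ for all $c\ge2$ and $3\le k\le n$. This determines the rate in Zaman's finite form of the Diaconis--Freedman theorem. The upper bound follows from an inequality which needs neither stationarity nor a finite state space, and which is proved by comparing the one step laws of the sequence with those of its empirical Markov chain.

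The same bounds are obtained for approximation by mixtures of reversible chains when the probability of a path depends only on its starting point and its undirected transition counts.
\end{abstract}

\section{Introduction}

For a word $x=(x_0,\ldots,x_n)$ with letters in a countable set ${\cal S}$, let $N_x(u,v)$ be the number of $j<n$ for which $x_j=u$ and $x_{j+1}=v$. A random word $X=(X_0,\ldots,X_n)$ is {\em Markov exchangeable} if $\p(X=x)$ depends on $x$ only through $x_0$ and the matrix $N_x$. We call it {\em reversibly exchangeable} if this probability depends only on $x_0$ and $N_x+N_x^{\top}$. A mixture of Markov chains, that is, a time homogeneous chain whose initial law and transition matrix are first chosen at random, has the former property, and a mixture of reversible chains has the latter. Diaconis and Freedman \cite{DFmarkov} proved that, conversely, an infinite recurrent Markov exchangeable sequence is a mixture of Markov chains. The reversible counterpart is due to Rolles \cite{Rolles}; see also \cite{DR}.

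For finite $n$ the converse is false, and the problem is to determine how far $(X_0,\ldots,X_k)$ can be from such a mixture. Without further information the distance need not be small. The constant sequence $X=(1,1,0,0,\ldots,0)$ is Markov exchangeable for every $n$, while no mixture of Markov chains gives the word $(1,1,0)$ probability above $1/4$. Zaman \cite{Zaman86} obtained a finite theorem by assuming that $X$ is also {\em stationary}, meaning that $(X_0,\ldots,X_{n-1})$ and $(X_1,\ldots,X_n)$ have the same law. For $c$ states his bound is of order\footnote{We quote this order from memory and only for comparison. None of our proofs uses it.} $c^2k(\log n)/n$.

Here we find the exact order, which is $ck/n$. We begin with a bound that holds without stationarity, in which the error is controlled by how often the first few states are visited. Let
\[
D_x(v)=\#\{0\le j\le n: x_j=v\} \quad\mbox{and}\quad C_x(u,v)=N_x(u,v)+\one\{x_n=u,\,x_0=v\},
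\]
so that $C_x$ counts the transitions of $x$ read cyclically. Put
\begin{equation}\label{def:T}
T_x=C_x \ \mbox{ in the Markov case,}\qquad T_x=\frac{C_x+C_x^{\top}}{2} \ \mbox{ in the reversible case.}
\end{equation}
The row and column sums of $T_x$ are given by $D_x$. Hence $P_x(u,v)=T_x(u,v)/D_x(u)$ is a transition matrix on the set of letters of $x$, with invariant measure $D_x$. It is irreducible, and in the second case of (\ref{def:T}) it is reversible. We write $\dtv$ for the total variation distance, defined in (\ref{def:tv}).

\begin{theorem}\label{general}
Let $X=(X_0,\ldots,X_n)$ be Markov exchangeable or reversibly exchangeable, with $T_X$ chosen accordingly in (\ref{def:T}). Given $X$, let $Y$ be the Markov chain with transition matrix $P_X$ started at $X_0$. Then for $1\le k\le n$,
\[
\dtv\big((X_0,\ldots,X_k),(Y_0,\ldots,Y_k)\big)\le 146\sum_{j=0}^{k-1}\e\left[\frac{1}{D_X(X_j)}\right].
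\]
\end{theorem}

The bound contains no mixing time and no reference to the size of ${\cal S}$. Its relation to the infinite theorem and to Euler tours is described in Remarks \ref{rem:infinite} and \ref{rem:euler}.

In the stationary case we apply Theorem \ref{general} to a random rotation of $X$. Let $R$ be the number of distinct letters of $X$, so that $R\le c$ when there are $c$ states.

\begin{theorem}\label{stationary}
Let $X=(X_0,\ldots,X_n)$ be stationary and Markov exchangeable. Then there is a mixture $Y$ of stationary Markov chains such that, for $1\le k\le n$,
\begin{equation}\label{upper}
\dtv\big((X_0,\ldots,X_k),(Y_0,\ldots,Y_k)\big)\le \frac{148\,k\,\e R}{n}.
\end{equation}
If $X$ is reversibly exchangeable, the chains may be taken to be reversible.

Conversely, for all $c\ge2$ and $3\le k\le n$ there is a stationary, reversibly exchangeable $X$ on $c$ states such that every mixture $Y$ of Markov chains satisfies
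\begin{equation}\label{lower}
\dtv\big((X_0,\ldots,X_k),(Y_0,\ldots,Y_k)\big)\ge \frac{1}{12}\min\left(1,\frac{ck}{n}\right).
\end{equation}
\end{theorem}

As reversibly exchangeable sequences are Markov exchangeable, Theorem \ref{stationary} gives the worst case error for both classes up to an absolute factor, simultaneously in $c$, $k$ and $n$. In particular, along any sequence of parameters with $c\ge 2$ and $k\ge3$, the worst case error tends to zero if and only if $ck/n\to0$. We have not tried to optimize the numerical constants.

For exchangeable sequences, the finite de Finetti theorem of Diaconis and Freedman \cite{DFfinite} gives an error of order at most $\min(ck,k^2)/n$. It rests on a comparison of sampling with and without replacement, for which see also Stam \cite{Stam}; later developments are surveyed in \cite{GJK}. By (\ref{lower}), the bound $k^2/n$, which is free of $c$, has no analogue for Markov chains. On the other hand, (\ref{upper}) shows that the error is still only linear in $c$, although a chain on $c$ states has $c(c-1)$ parameters.

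The structure of finite Markov exchangeable sequences was described by Zaman \cite{Zaman84} through an urn model connected with the enumeration of directed Euler tours. That enumeration is also the basis of \cite{BLN}, where Markov exchangeable laws are dominated by mixtures of Markov chains up to a polynomial factor. The successive exits from each state are studied in the infinite setting in \cite{FLPR}. Our argument uses no counting formula, only the rearrangement of excursions, and this is why it also covers the reversible case. We know of no earlier finite theorem for that case.

\section{Excursions and one step laws}\label{sec:onestep}

Call two words equivalent if they have the same first letter and the same $N_x$ in the Markov case, or the same first letter and the same $N_x+N_x^{\top}$ in the reversible case. The law of $X$ is a mixture of uniform laws on the equivalence classes. Row $v$ of $N_x+N_x^{\top}$ sums to $2D_x(v)-\one\{x_0=v\}-\one\{x_n=v\}$. By parity, equivalent words therefore have the same last letter, and hence the same $D_x$, $T_x$ and $P_x$.

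In this section we fix a class ${\cal C}$, write $D,T,P$ for these common values, and take $X$ uniform on ${\cal C}$. The chain $Y$ has transition matrix $P$, and $\p_v,\e_v$ refer to this chain started at $v$.

An {\em excursion from $v$} is a word $e=(e(0),\ldots,e(l))$ of length $|e|=l\ge1$ in which $v$ occurs at the two ends and nowhere else. With $\delta_u$ the unit mass at $u$, attach to $e$ the probability vector
\[
\varphi(e)=\delta_{e(1)} \ \mbox{ in the Markov case,}\qquad
\varphi(e)=\frac{\delta_{e(1)}+\delta_{e(l-1)}}{2} \ \mbox{ in the reversible case.}
\]
Under $\p_v$ the successive excursions $e_1,e_2,\ldots$ of $Y$ from $v$ are independent and identically distributed. In the reversible case the probability of an excursion is unchanged when it is read backwards. Thus in both cases
\begin{equation}\label{meanphi}
\e_v\,\varphi(e_1)=P(v,\cdot).
\end{equation}

The next lemma is the corresponding equation for $X$. It says that $X$ leaves $v$ by sampling without replacement, apart from one exceptional exit. In the Markov case it is a form of the urn description in \cite{Zaman84}, and its proof uses the exchange of blocks from \cite{DFmarkov}.

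\begin{lemma}\label{lem:urn}
Let $(y_0,\ldots,y_j)$ be an initial segment of a word in ${\cal C}$, let $v=y_j$, and let $e_1,\ldots,e_m$ be the excursions from $v$ contained in this segment. If $d=D(v)\ge m+2$, then $j<n$ and there is a probability vector $w$, depending on the segment, such that
\begin{equation}\label{urn}
\p(X_{j+1}=\cdot\mid X_0=y_0,\ldots,X_j=y_j)=\frac{T(v,\cdot)-\sum_{i=1}^m\varphi(e_i)-w}{d-m-1}.
\end{equation}
\end{lemma}

\proof Let $x\in{\cal C}$ extend the segment. As $v$ occurs $m+1<d$ times in the segment, $j<n$. Read cyclically, $x$ splits into $d$ excursions from $v$. These are $e_1,\ldots,e_m$, the $d-m-1$ excursions $e_{m+1},\ldots,e_{d-1}$ between position $j$ and the last occurrence of $v$, and one excursion $e_d$ which contains the step from $x_n$ to $x_0$. Exactly $C_x(v,u)$ of them have $u$ as second letter, and $C_x(u,v)$ have $u$ as next to last letter. Hence
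\begin{equation}\label{count}
T(v,\cdot)=\sum_{i=1}^d\varphi(e_i).
\end{equation}

Permuting $e_{m+1},\ldots,e_{d-1}$ is a bijection of the set of words in ${\cal C}$ which extend the segment. In the reversible case, so is reversing any one of these excursions. It follows that the conditional expectations of $\varphi(e_{m+1}),\ldots,\varphi(e_{d-1})$ all equal the conditional law of $X_{j+1}$. Taking conditional expectations in (\ref{count}) gives (\ref{urn}), with $w$ the conditional expectation of $\varphi(e_d)$. \bbox

\medskip
We pass from one step laws to laws of paths by means of the following inequality. Bounds on total variation by predictable characteristics of the likelihood ratio are classical, see \cite{KLS}. We need a version in which one part of each increment is measured in $L^2$ and the other in $L^1$. Write $z^+=\max(z,0)$ and $z^-=\max(-z,0)$.

\begin{proposition}\label{prop:compare}
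Let $\xi_1,\ldots,\xi_k\ge-1$ be martingale differences for a filtration $({\cal F}_j)$. Suppose that $\xi_j=\xi_j'+\xi_j''$, where $\xi_j'$ and $\xi''_j$ are bounded and ${\cal F}_j$ measurable, and put $U=\sum_{j=1}^k\e[(\xi_j')^2\mid{\cal F}_{j-1}]$. Then
\[
\e\Big(1-\prod_{j=1}^k(1+\xi_j)\Big)^+\le 3\,\e\sqrt U+2\,\e\sum_{j=1}^k|\xi_j''|.
\]
\end{proposition}

\proof Let $Z=\prod_j(1+\xi_j)$ and $M=\sum_j\xi_j$. We first show that
\begin{equation}\label{pathwise}
(1-Z)^+\le M^-+\Big(\sum_j\xi_j^2\Big)^{1/2}.
\end{equation}
This is clear if $\sum_j\xi_j^2\ge1$. Otherwise every $|\xi_j|<1$, and $1+\xi_j\ge \exp(\xi_j)(1-\xi_j^2)$. Hence
\[
Z\ge(1-M^-)\prod_j(1-\xi_j^2)\ge 1-M^--\sum_j\xi_j^2,
\]
and (\ref{pathwise}) follows.

Next we recall the proof of an inequality of Burkholder--Gundy type \cite{BG}. Let $u_j=\e[(\xi_j')^2\mid{\cal F}_{j-1}]$ and $U_j=u_1+\cdots+u_j$. Suppose that $A_j\ge0$ is adapted, $A_0=0$ and $\e[A_j\mid{\cal F}_{j-1}]\le A_{j-1}+u_j$. By Jensen's inequality and two further uses of the concavity of the square root,
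\begin{align*}
\e\big[\sqrt{A_j+U_j}\mid{\cal F}_{j-1}\big]-\sqrt{A_{j-1}+U_{j-1}}
&\le\sqrt{U_{j-1}+2u_j}-\sqrt{U_{j-1}}\\
&\le2\big(\sqrt{U_j}-\sqrt{U_{j-1}}\big).
\end{align*}
Summing gives
\begin{equation}\label{sqrt}
\e\sqrt{A_k}\le2\,\e\sqrt U.
\end{equation}

Let $M'_j=\sum_{i\le j}(\xi_i'-\e[\xi_i'\mid{\cal F}_{i-1}])$, and define $M_j''$ in the same way, so that $M=M_k'+M_k''$. As $\e M=0$, inequality (\ref{sqrt}) with $A_j=(M_j')^2$ yields
\[
\e M^-=\tfrac12\,\e|M|\le\e\sqrt U+\e\sum_j|\xi_j''|.
\]
The triangle inequality, and (\ref{sqrt}) with $A_j=\sum_{i\le j}(\xi_i')^2$, give
\[
\e\Big(\sum_j\xi_j^2\Big)^{1/2}\le2\,\e\sqrt U+\e\sum_j|\xi_j''|.
\]
Substituting these two bounds in (\ref{pathwise}) completes the proof. \bbox

\section{Bounds for Markov exchangeable sequences}\label{sec:bounds}

For random elements $V$ and $W$ of a countable set, the total variation distance is
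\begin{equation}\label{def:tv}
\dtv(V,W)=\sup_A|\p(V\in A)-\p(W\in A)|=\sum_z\big(\p(V=z)-\p(W=z)\big)^+,
\end{equation}
and we use the same notation for the laws of $V$ and $W$. Before proving Theorem \ref{general} we note two of its consequences.

\begin{remark}\label{rem:infinite}
Let $X_0,X_1,\ldots$ be an infinite Markov exchangeable sequence in which, almost surely, every state that is visited is visited infinitely often. For fixed $k$, the bound in Theorem \ref{general} tends to zero as $n\to\infty$, by dominated convergence. When ${\cal S}$ is finite the set of mixing measures is compact, and passing to a subsequence recovers the representation in \cite{DFmarkov}.
\end{remark}

\begin{remark}\label{rem:euler}
Take a connected Eulerian multigraph, directed or undirected, with $c$ vertices and $n+1$ edges. The vertices of a uniformly random Euler tour, read from a uniformly random position, form a word which is uniform among those with a prescribed $T_x$. Each letter has law $D/(n+1)$. By Theorem \ref{general}, $k$ steps of the tour are within $146\,ck/(n+1)$ of $k$ steps of the stationary simple random walk, undirected loops being counted twice. Thus, on every such graph, the tour resembles the walk for a number of steps which is small compared with the average degree.
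\end{remark}

We keep the notation of Section \ref{sec:onestep}. A visit to $v$ is given the cost $1/D(v)$. For a path $y$ and an excursion $e$, let
\[
L_j(y)=\sum_{i=0}^{j-1}\frac1{D(y_i)} \quad\mbox{and}\quad \gamma(e)=\sum_{t=1}^{|e|}\frac1{D(e(t))}.
\]
The cost $\gamma(e)$ is unchanged when $e$ is reversed. For $\lambda>0$, split $\varphi$ into its cheap and expensive parts,
\[
\varphi_0(e)=\varphi(e)\one\{\gamma(e)\le\lambda\} \quad\mbox{and}\quad \varphi_1(e)=\varphi(e)\one\{\gamma(e)>\lambda\}.
\]
For excursions $e_1,e_2,\ldots$ of $Y$ from $v$, define
\begin{equation}\label{def:GB}
G_m=\sum_{i=1}^m\big(\varphi_0(e_i)-\e_v\varphi_0(e_1)\big) \quad\mbox{and}\quad
B_m=\sum_{i=1}^m\big(\varphi_1(e_i)-\e_v\varphi_1(e_1)\big).
\end{equation}
These vectors are supported on $\{u:T(v,u)>0\}$. For such a vector $f$ let
\[
\|f\|_v^2=\sum_{u:\,T(v,u)>0}\frac{f(u)^2}{T(v,u)} \quad\mbox{and}\quad \|f\|_1=\sum_u|f(u)|.
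\]
The proof relies on Lemma \ref{lem:single} below, which bounds $G_m$ and $B_m$ when $\lambda$ is the median of the cost still to be incurred. By the median of a nonnegative variable $V$ we always mean $\lambda=\min\{z\ge0:\p(V>z)\le1/2\}$, so that also $\p(V\ge\lambda)\ge1/2$.

\medskip
\noindent{\bf Proof of Theorem \ref{general}.} By the convexity of total variation, we may assume that $X$ is uniform on a class ${\cal C}$. Let
\[
\varepsilon=\frac1{73},\qquad \kappa=\frac1{1-\varepsilon}=\frac{73}{72},\qquad
\tau=k\wedge\inf\{j\ge0:L_{j+1}>\varepsilon\}.
\]
Then $\tau$ is a stopping time on path space and $L_\tau\le\varepsilon$. Let $\Delta$ be the total variation distance between the stopped paths $(X_0,\ldots,X_{\tau(X)})$ and $(Y_0,\ldots,Y_{\tau(Y)})$. The main step is to show that
\begin{equation}\label{main}
\Delta\le36\,\kappa\,\e L_\tau(Y).
\end{equation}
Until (\ref{main}) is proved, all quantities refer to $Y$, whose natural filtration we denote by $({\cal F}_j)$.

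Let $\theta_v$ be the time of the first visit to $v$, and $K_v$ the number of visits to $v$ before time $\tau$. Then
\begin{equation}\label{LK}
L_\tau=\sum_v\frac{K_v}{D(v)}.
\end{equation}
On $\{\theta_v<\tau\}$ let $\lambda_v>0$ be the conditional median of $L_\tau-L_{\theta_v}$ given ${\cal F}_{\theta_v}$. Let $G^v_m$ and $B^v_m$ be given by (\ref{def:GB}) for the excursions from $v$, with $\lambda=\lambda_v$. We apply Lemma \ref{lem:single} to the chain after time $\theta_v$, with $r=k-\theta_v$ and $b=\varepsilon-L_{\theta_v}$. On $\{\theta_v<\tau\}$ it gives
\begin{align}
\e\Big[\sum_{m<K_v}\|G^v_m\|_v^2\,\Big|\,{\cal F}_{\theta_v}\Big]&\le32\,\lambda_v\,\e[K_v\mid{\cal F}_{\theta_v}],\label{useG}\\
\e\Big[\sum_{m<K_v}\|B^v_m\|_1\,\Big|\,{\cal F}_{\theta_v}\Big]&\le4\,\e[K_v\mid{\cal F}_{\theta_v}].\label{useB}
\end{align}

Say that time $j$ is active if $j<\tau$ and $(Y_0,\ldots,Y_j)$ is an initial segment of a word in ${\cal C}$. At an active time write $v=Y_j$ and $d=D(v)$, and let $m$ be the number of earlier visits to $v$. Since $(m+1)/d\le L_{j+1}\le\varepsilon$, we have
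\begin{equation}\label{denominator}
d-m-1\ge d/\kappa>0,
\end{equation}
so Lemma \ref{lem:urn} applies. Denote the law in (\ref{urn}) by $Q_j$. It is absolutely continuous with respect to $P(v,\cdot)$, since a word in ${\cal C}$ can step from $v$ to $u$ only if $T(v,u)>0$. Using $T(v,\cdot)=dP(v,\cdot)$ and (\ref{meanphi}), we find that
\begin{equation}\label{difference}
Q_j-P(v,\cdot)=-\frac{G^v_m}{d-m-1}-\frac{B^v_m+w-P(v,\cdot)}{d-m-1}.
\end{equation}

At an active time $j$, let $\xi'_{j+1}$ and $\xi''_{j+1}$ be the two terms on the right of (\ref{difference}), with their signs, evaluated at $Y_{j+1}$ and divided by $P(v,Y_{j+1})$. At other times let both be zero. Their sum $\xi_{j+1}$ is a martingale difference, and at active times $1+\xi_{j+1}=Q_j(Y_{j+1})/P(v,Y_{j+1})$. Hence $\prod_{j=1}^k(1+\xi_j)$ is the density of the stopped law of $X$ with respect to that of $Y$. By Proposition \ref{prop:compare},
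\begin{equation}\label{Delta}
\Delta\le3\,\e\sqrt U+2\,\e\sum_{j=1}^k|\xi_j''|.
\end{equation}

From (\ref{denominator}) and (\ref{difference}), at an active time,
\begin{equation}\label{onestep}
\e[(\xi_{j+1}')^2\mid{\cal F}_j]\le\frac{\kappa^2\|G^v_m\|_v^2}{d}
\quad\mbox{and}\quad
\e[|\xi_{j+1}''|\mid{\cal F}_j]\le\frac{\kappa(\|B^v_m\|_1+2)}{d}.
\end{equation}
Summing the second inequality and using (\ref{useB}) and (\ref{LK}), we obtain
\begin{equation}\label{L1part}
\e\sum_{j=1}^k|\xi_j''|\le6\,\kappa\,\e L_\tau.
\end{equation}
The first inequality in (\ref{onestep}) gives $U\le\kappa^2\lambda^*W$, where
\[
\lambda^*=\max_{v:\,\theta_v<\tau}\lambda_v \quad\mbox{and}\quad
W=\sum_{v:\,\theta_v<\tau}\frac1{\lambda_vD(v)}\sum_{m<K_v}\|G^v_m\|_v^2,
\]
both being zero if $\tau=0$. By (\ref{useG}) and (\ref{LK}), $\e W\le32\,\e L_\tau$.

To bound $\lambda^*$, fix $z>0$ and stop at the first of the times $\theta_v<\tau$ for which $\lambda_v\ge z$, if there is one. Given the past at that time, the event $L_\tau\ge z$ has probability at least $1/2$. Thus $\p(\lambda^*\ge z)\le2\,\p(L_\tau\ge z)$, and so $\e\lambda^*\le2\,\e L_\tau$. The Cauchy--Schwarz inequality now gives
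\begin{equation}\label{L2part}
\e\sqrt U\le\kappa\sqrt{\e\lambda^*\,\e W}\le8\,\kappa\,\e L_\tau.
\end{equation}
Inserting (\ref{L1part}) and (\ref{L2part}) in (\ref{Delta}) proves (\ref{main}).

It remains to replace $Y$ by $X$ in the bound, and to remove the stopping. The variable $L_\tau$ is a function of the stopped path with values in $[0,\varepsilon]$, so
\[
\e L_\tau(Y)\le\e L_\tau(X)+\varepsilon\Delta\le \e L_k(X)+\varepsilon\Delta.
\]
As $36\kappa=73/2$, it follows from (\ref{main}) that $\Delta\le73\,\e L_k(X)$. Now use the last expression in (\ref{def:tv}) for the paths up to time $k$. Those with $\tau=k$ contribute at most $\Delta$, and the others contribute at most
\[
\p(\tau(X)<k)=\p(L_k(X)>\varepsilon)\le73\,\e L_k(X).
\]
Adding the two contributions proves the theorem. \bbox

\medskip
The square of the norm $\|\varphi(e)\|_v$ can be large when $e$ leaves $v$ by a transition of small multiplicity. The next lemma shows that, on average over cheap excursions, it is nevertheless bounded by the truncated cost. This is what makes the final bound linear in the number of states.

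\begin{lemma}\label{lem:cycle}
For every state $v$ and every $\lambda>0$,
\[
\e_v\|\varphi_0(e_1)\|_v^2\le\e_v[\gamma(e_1)\wedge\lambda].
\]
\end{lemma}

\proof Let $H=\min\{t\ge0:Y_t=v\}$ and $h(u)=\p_u(L_{H+1}\le\lambda)$. In the Markov case $\|\varphi(e)\|_v^2=1/T(v,e(1))$. In the reversible case, by convexity, $\|\varphi(e)\|_v^2$ is at most the average of this quantity for $e$ and for its reversal, and these two excursions have the same probability and cost. So in both cases
\begin{equation}\label{first}
\e_v\|\varphi_0(e_1)\|_v^2\le\sum_{u:\,T(v,u)>0}\frac{P(v,u)h(u)}{T(v,u)}\le\frac1{D(v)}\sum_uh(u).
\end{equation}

Let $l=|e_1|$. Since $P$ is irreducible with invariant measure $D$, the expected number of $t\in\{1,\ldots,l\}$ with $Y_t=u$ is $D(u)/D(v)$; see \cite[Section 1.7]{Norris}. By this identity and the Markov property at time $t$, the right side of (\ref{first}) equals
\[
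\e_v\sum_{t=1}^l\frac{h(Y_t)}{D(Y_t)}
=\e_v\sum_{t=1}^l\frac1{D(Y_t)}\,\one\Big\{\sum_{s=t}^l\frac1{D(Y_s)}\le\lambda\Big\}.
\]
The last sum over $t$ is the cost of the longest final part of $(Y_1,\ldots,Y_l)$ whose cost is at most $\lambda$. It is therefore at most $\gamma(e_1)\wedge\lambda$. \bbox

\begin{lemma}\label{lem:single}
Let $Y$ start at $v$, let $r\ge1$ be an integer and let $b\ge1/D(v)$. Put
\[
\sigma=r\wedge\inf\{j\ge0:L_{j+1}>b\},\qquad K=\#\{j<\sigma:Y_j=v\},\qquad \nu=\e_vK.
\]
If $\lambda$ in (\ref{def:GB}) is the median of $L_\sigma$, then
\[
\e_v\sum_{m<K}\|G_m\|_v^2\le32\,\lambda\nu \quad\mbox{and}\quad \e_v\sum_{m<K}\|B_m\|_1\le4\nu.
\]
\end{lemma}

\proof We omit the subscript from $\p_v$ and $\e_v$. Note that $\sigma\ge1$, so that $K\ge1$ and $\lambda>0$. For a finite set $I$ of positive integers let
\[
A_I=\Big\{\sum_{i\in I}|e_i|<r,\ \ \frac1{D(v)}+\sum_{i\in I}\gamma(e_i)\le b\Big\}.
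\]
Then $\{K>m\}=A_{\{1,\ldots,m\}}$, and $A_I\subset A_J$ whenever $J\subset I$. With $a_m=\p(K>m)$ we have $\p(A_I)=a_{|I|}$. Independence of the excursions gives $a_{m+m'}\le a_ma_{m'}$, and therefore
\begin{equation}\label{submult}
\sum_{m\ge0}(m+1)a_m\le\sum_{m\ge0}\sum_{i=0}^ma_ia_{m-i}=\nu^2.
\end{equation}

Let $p=\p(\gamma(e_1)>\lambda)$. We claim that
\begin{equation}\label{wald}
\nu p\le2 \quad\mbox{and}\quad \nu\,\e[\gamma(e_1)\wedge\lambda]\le4\lambda.
\end{equation}
Cut the sequence $e_1,e_2,\ldots$ into consecutive blocks, ending each block as soon as its total cost exceeds $\lambda$. The blocks are independent and identically distributed. Let $\beta$ be the number of blocks which lie entirely among $e_1,\ldots,e_{K-1}$. The event $A_I$ holds for the index set $I$ of each of these blocks. For the first block, $A_I$ implies $K>|I|$ and hence $L_\sigma>\lambda$, so it has probability at most $1/2$. Consequently $\p(\beta\ge s)\le2^{-s}$ for integers $s\ge1$, and $\e\beta\le1$.

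Within a block, the excursions other than the last have total cost at most $\lambda$. The same is true of those among $e_1,\ldots,e_{K-1}$ which follow the first $\beta$ blocks. Allowing also for $e_K$, we obtain
\[
\sum_{i=1}^K\one\{\gamma(e_i)>\lambda\}\le\beta+1 \quad\mbox{and}\quad
\sum_{i=1}^K(\gamma(e_i)\wedge\lambda)\le2\lambda\beta+2\lambda.
\]
The event $\{K\ge i\}$ depends only on $e_1,\ldots,e_{i-1}$, so Wald's identity now gives (\ref{wald}).

For the first assertion of the lemma, let $s^2=\e\|G_1\|_v^2$. By Lemma \ref{lem:cycle} and (\ref{wald}),
\[
\nu s^2\le\nu\,\e\|\varphi_0(e_1)\|_v^2\le4\lambda.
\]
Split $\{1,\ldots,m\}$ into sets $I$ and $J$ of sizes $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$, and write $G_m=G_I+G_J$ for the corresponding partial sums. Then
\[
\|G_m\|_v^2\,\one\{K>m\}\le2\|G_I\|_v^2\,\one_{A_J}+2\|G_J\|_v^2\,\one_{A_I}.
\]
In each product on the right the two factors are independent, and $\e\|G_I\|_v^2=|I|s^2$, with the same formula for $J$. As $a_m$ is nonincreasing, the expectation of the right side is at most $2s^2m\,a_{\lfloor m/2\rfloor}$. Summing over $m$ and applying (\ref{submult}),
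\[
\e\sum_{m<K}\|G_m\|_v^2\le2s^2\sum_{i\ge0}(4i+1)a_i\le8s^2\nu^2\le32\,\lambda\nu.
\]

For the second assertion, note that $\|B_m\|_1\le\sum_{i=1}^m\one\{\gamma(e_i)>\lambda\}+mp$. For $i\le m$,
\[
\p(\gamma(e_i)>\lambda,\,K>m)\le p\,\p(A_{\{1,\ldots,m\}\setminus\{i\}})=p\,a_{m-1}.
\]
Hence (\ref{submult}) and (\ref{wald}) yield
\[
\e\sum_{m<K}\|B_m\|_1\le p\sum_{m\ge1}m(a_{m-1}+a_m)\le2p\nu^2\le4\nu.
\]
\bbox

\section{Distance of a stationary sequence to the mixtures of Markov chains}

\noindent{\it Proof of the upper bound (\ref{upper}).} We may assume that $k\le n/2$, as otherwise the bound exceeds one. Let $\mu$ be the law of $(X_0,\ldots,X_k)$. By stationarity it is also the law of $(X_s,\ldots,X_{s+k})$ for $0\le s\le n-k$.

Let $J$ be uniform on $\{0,\ldots,n\}$. Put $\eta=1$ in the Markov case, and let $\eta$ be a uniform random sign in the reversible case, with $X$, $J$ and $\eta$ independent. Define
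\[
\widetilde X_j=X_{J+\eta j},\qquad 0\le j\le n,
\]
with indices taken modulo $n+1$.

We check that $\widetilde X$ has the same kind of exchangeability as $X$. Let $E_{uv}$ be the matrix with a single entry $1$ in position $(u,v)$. The rotation of a word $x$ which starts at $x_s$ has transition counts $C_x-E_{x_{s-1}x_s}$. So in the Markov case, writing $\p(X=x)=F(x_0,N_x)$,
\[
\p(\widetilde X=x)=\frac1{n+1}\sum_{u,v}T_x(u,v)\,F(v,T_x-E_{uv}).
\]
The reversal of $x$ has cyclic counts $C_x^{\top}$. So in the reversible case, writing $\p(X=x)=F(x_0,N_x+N_x^{\top})$,
\[
\p(\widetilde X=x)=\frac1{n+1}\sum_{u,v}T_x(u,v)\,F(v,2T_x-E_{uv}-E_{vu}).
\]
Here the sums run over the pairs with $T_x(u,v)>0$. In both cases the result depends only on $T_x$, which is constant on equivalence classes, as required.

We have $D_{\widetilde X}=D_X$ and $P_{\widetilde X}=P_X$, and given $X$ each $\widetilde X_j$ has law $D_X/(n+1)$. It follows that $\e[1/D_{\widetilde X}(\widetilde X_j)]=\e R/(n+1)$. It also follows that the sequence $Y$ which Theorem \ref{general} associates with $\widetilde X$ is, given $X$, the stationary chain with transition matrix $P_X$. That theorem gives
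\begin{equation}\label{rotated}
\dtv\big((\widetilde X_0,\ldots,\widetilde X_k),(Y_0,\ldots,Y_k)\big)\le\frac{146\,k\,\e R}{n+1}.
\end{equation}

With probability $1-k/(n+1)$ the indices $J,J+\eta,\ldots,J+\eta k$ all lie in $\{0,\ldots,n\}$ before reduction. Given this event, $(\widetilde X_0,\ldots,\widetilde X_k)$ has law $\mu$ in the Markov case. In the reversible case it has law $(\mu+\mu^*)/2$, where $\mu^*$ is the law of $(X_k,\ldots,X_0)$. By Lemma \ref{lem:reverse} below, in both cases
\[
\dtv\big((X_0,\ldots,X_k),(\widetilde X_0,\ldots,\widetilde X_k)\big)\le\frac k{n+1}+\frac{k\,\e R}{2(n-k+1)}\le\frac{2k\,\e R}{n}.
\]
Together with (\ref{rotated}), this proves (\ref{upper}). \bbox

\begin{lemma}\label{lem:reverse}
If $X$ is stationary and reversibly exchangeable, then
\[
\dtv(\mu,\mu^*)\le\frac{k\,\e R}{n-k+1}.
\]
\end{lemma}

\proof Fix a word $z=(z_0,\ldots,z_k)$, with reversal $z^*$. Call an occurrence of $z$ in $x$ at positions $s,\ldots,s+k$ {\em late} if the letter $z_0$ does not appear in $x$ at any position $t\ge s+k$. Let $\iota$ be the map which reverses the part of $x$ between the first and last appearances of $z_0$, and fixes words in which $z_0$ does not appear. It is an involution which preserves $x_0$ and $N_x+N_x^{\top}$, and hence preserves the law of $X$.

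The map $\iota$ sends the occurrences of $z$ which are not late to distinct occurrences of $z^*$. Taking expectations, we find that $(n-k+1)(\mu(z)-\mu^*(z))$ is at most the expected number of late occurrences of $z$ in $X$. If a late occurrence starts at position $s$, the last appearance of the letter $x_s$ is at one of the positions $s,\ldots,s+k-1$. So each letter begins at most $k$ late occurrences, counted over all $z$. The claim follows from (\ref{def:tv}). \bbox

\medskip
\noindent{\it Proof of the lower bound (\ref{lower}).} Let $r=\min(c-1,\lfloor n/3\rfloor)\ge1$. Consider the undirected multigraph on $\{0,1,\ldots,r\}$ which has $n-3r$ loops at $0$ and, for each $i\ge1$, one loop at $i$ and two edges joining $i$ to $0$. Let $X$ be uniform on the set of all words $(x_0,\ldots,x_n)$ whose undirected transition counts are these edge multiplicities. Clearly $X$ is reversibly exchangeable. All degrees are even, so $X_n=X_0$. The law of $(X_0,\ldots,X_{n-1})$ is invariant under rotation, and hence $X$ is stationary. Read cyclically, $(X_0,\ldots,X_{n-1})$ is a concatenation of the $r$ blocks $(0,i,i)$ and of $n-3r$ blocks $(0)$.

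For a path $y$ let $\rho$ be the first $j$ with $y_j=0$ and $y_{j+1}\ne0$, and define the events
\[
A=\{\rho\le k-3,\ y_{\rho+1}=y_{\rho+2}\ne y_{\rho+3}\} \quad\mbox{and}\quad A'=\{\rho\le k-3\}\setminus A,
\]
which depend only on $y_0,\ldots,y_k$. The sequence $X$ never lies in $A'$. For a Markov chain, apply the strong Markov property at time $\rho+1$. The probability of staying at a given state for one step and then leaving it has the form $q(1-q)\le1/4$. Thus $\p(Y\in A')\ge3\,\p(Y\in A)$ for every chain $Y$, and so for every mixture. With $\Delta$ the distance in (\ref{lower}) and $a=\p(X\in A)$, this gives $\Delta\ge3(a-\Delta)$, that is,
\begin{equation}\label{threequarters}
\Delta\ge\frac{3a}4.
\end{equation}

Let $s_i\in\{0,\ldots,n-1\}$ be the position at which the block $(0,i,i)$ starts, and let $V$ be the number of $i$ with $s_i\le k-3$. Then $a=\p(V\ge1)$. Each $s_i$ is uniform, so $\e V=\alpha$, where $\alpha=r(k-2)/n$.

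Suppose that $r\ge2$, and give labels to the blocks $(0)$. Given $s_1$, the other $n-2r-1$ blocks follow in uniformly random order. Given also the relative order of those other than $(0,2,2)$, the position $s_2$ is uniform on a set of $n-2r-1$ values. As $n\ge3r$, we have $n-2r-1\ge n/3-1\ge(r-1)n/(3r)$. By symmetry among the blocks,
\[
\e V(V-1)\le\frac{r(r-1)(k-2)^2}{n(n-2r-1)}\le3\alpha^2.
\]
The bound $\e V(V-1)\le3\alpha^2$ is trivial when $r=1$. By the Cauchy--Schwarz inequality,
\[
a\ge\frac{(\e V)^2}{\e V^2}\ge\frac\alpha{1+3\alpha}.
\]

Put $t=\min(1,ck/n)$. If $r=c-1$, then $r\ge c/2$ and $k-2\ge k/3$, so $\alpha\ge ck/(6n)$. Otherwise $r=\lfloor n/3\rfloor\ge n/5$, and $\alpha\ge1/5$. In either case $\alpha\ge t/6$, whence $a\ge t/(6+3t)\ge t/9$. Now (\ref{lower}) follows from (\ref{threequarters}), and the proof of Theorem \ref{stationary} is complete. \bbox

\begin{remark}\label{rem:optimal}
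In the example just given, invariance under rotation yields $\e[1/D_X(X_j)]\le(r+1)/n\le c/n$ for every $j$. Hence the bound in Theorem \ref{general} is also attained up to an absolute factor, whenever $c\ge2$, $k\ge3$ and $ck\le n$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BLN} Bardet, I., Lancien, C. and Nechita, I. (2018). de Finetti reductions for partially exchangeable probability distributions. arXiv:1801.05240.

\bibitem{BG} Burkholder, D.L. and Gundy, R.F. (1970). Extrapolation and interpolation of quasi-linear operators on martingales. {\em Acta Math.} {\bf 124}, 249--304.

\bibitem{DFmarkov} Diaconis, P. and Freedman, D. (1980). De Finetti's theorem for Markov chains. {\em Ann. Probab.} {\bf 8}, 115--130.

\bibitem{DFfinite} Diaconis, P. and Freedman, D. (1980). Finite exchangeable sequences. {\em Ann. Probab.} {\bf 8}, 745--764.

\bibitem{DR} Diaconis, P. and Rolles, S.W.W. (2006). Bayesian analysis for reversible Markov chains. {\em Ann. Statist.} {\bf 34}, 1270--1292.

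\bibitem{FLPR} Fortini, S., Ladelli, L., Petris, G. and Regazzini, E. (2002). On mixtures of distributions of Markov chains. {\em Stochastic Process. Appl.} {\bf 100}, 147--165.

\bibitem{GJK} Gavalakis, L., Johnson, O. and Kontoyiannis, I. (2024). Finite de Finetti bounds in relative entropy. arXiv:2407.12921.

\bibitem{KLS} Kabanov, Yu.M., Liptser, R.Sh. and Shiryaev, A.N. (1986). On the variation distance for probability measures defined on a filtered space. {\em Probab. Theory Related Fields} {\bf 71}, 19--35.

\bibitem{Norris} Norris, J.R. (1997). {\em Markov Chains}. Cambridge University Press.

\bibitem{Rolles} Rolles, S.W.W. (2003). How edge-reinforced random walk arises naturally. {\em Probab. Theory Related Fields} {\bf 126}, 243--260.

\bibitem{Stam} Stam, A.J. (1978). Distance between sampling with and without replacement. {\em Statist. Neerlandica} {\bf 32}, 81--91.

\bibitem{Zaman84} Zaman, A. (1984). Urn models for Markov exchangeability. {\em Ann. Probab.} {\bf 12}, 223--229.

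\bibitem{Zaman86} Zaman, A. (1986). A finite form of de Finetti's theorem for stationary Markov exchangeability. {\em Ann. Probab.} {\bf 14}, 1418--1427.

\end{thebibliography}

\end{document}
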